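# Sharp quantitative compactness for weighted composition operators on Lipschitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbar, Coine and Petitjean proved that weakly compact weighted composition operators between Lipschitz spaces are compact. Lemay proved that the pre-adjoint of a non-compact one fixes a complemented copy of $\ell_1$. We prove optimal quantitative forms of both theorems. The Hausdorff measure of non-compactness of the pre-adjoint equals its De Blasi measure of weak non-compactness, and is at most $3$ times its $\ell_1$-factorization constant. We also give a metric formula for this measure. The inequalities extend to a much larger, norm-closed class of operators. The method also shows that the free space over every complete purely 1-unrectifiable metric space is $3$-Schur, which answers a question of Cúth and Kalenda.

## 1. Introduction

Let $M,N$ be pointed metric spaces and let $\mathbb K=\mathbb R$ or $\mathbb C$. Passing to the completion does not change a free space, so we assume that $N$ is complete. The Lipschitz-free space $\mathcal F(N)$ is the closed span of the evaluations $\delta(z)$ in $\mathrm{Lip}_0(N)^*$. The unit ball of $\mathcal F(M)$ is the closed absolutely convex hull of the set $\mathcal M$ of molecules $m_{xy}=(\delta(x)-\delta(y))/d(x,y)$.

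Let $f:M\to N$ and $w:M\to\mathbb K$ satisfy $f(0)=0$ or $w(0)=0$. The weighted Lipschitz operator is given by $w\hat f(\delta(x))=w(x)\delta(fx)$. When it is bounded, its adjoint is $wC_f:g\mapsto w\cdot(g\circ f)$.

### Best previous results

- Abbar, Coine and Petitjean [1] characterize boundedness of $w\hat f$ and estimate its norm (Theorem 3.3). Extending [2], they show that weak compactness implies compactness (Corollary 4.2). They characterize compactness by five sequential conditions (Theorem A.1).
- Lemay [11] shows that compactness is also equivalent to strict singularity, to strict cosingularity, and to fixing no complemented copy of $\ell_1$. He extends this to a class of operators preserving finitely supported elements. These equivalences are qualitative.
- For unweighted operators on Hölder spaces over compact sets, the essential norm is computed in [8] under an approximation hypothesis.
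- For real scalars, $\mathcal F(N)$ has the Schur property if and only if $N$ is *purely 1-unrectifiable* (p1u), meaning that it contains no bi-Lipschitz copy of a compact subset of $\mathbb R$ of positive measure [3]. Cúth and Kalenda [5] prove the $3$-Schur property for uniformly discrete $N$, and record the $1$-Schur property for proper p1u spaces. They ask whether $\mathcal F(N)$ is $3$-Schur for every complete p1u space [5, Question 1.2].

### New results

For a bounded subset $A$ of a Banach space $Y$, put
$$
\begin{aligned}
\chi(A)&=\inf\{c>0: A\subset C+cB_Y\text{ for some finite }C\},\\
\omega(A)&=\inf\{c>0: A\subset W+cB_Y\text{ for some weakly compact }W\},\\
\beta(A)&=\sup\{\chi(RA): R:Y\to\ell_1 \text{ linear},\ \|R\|\le1\}.
\end{aligned}
$$
Since $\ell_1$ has the Schur property, $\beta\le\omega\le\chi$. For an operator $T:X\to Y$ we evaluate these quantities on $TB_X$. By Lemma 2.1 below,
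$$\beta(T)=\sup\{(\|U\|\|V\|)^{-1}: UTV=I_{\ell_1}\},\qquad \sup\emptyset=0.\tag{1}$$

Throughout, $E,F,P$ denote finite subsets of $N$ containing $0$. Put
$$t_E(p,q)=\tfrac12\big(d(p,E)+d(q,E)-d(p,q)\big)_+ .$$
Writing $t=t_E(fx,fy)$, define
$$\Lambda_E=\sup_{x\ne y}\frac{|w(x)|\,(d(fx,E)-t)+|w(y)|\,(d(fy,E)-t)+|w(x)-w(y)|\,t}{d(x,y)},$$
and let $\Lambda_\infty=\Lambda_\infty(w,f)=\inf_E\Lambda_E$. Set $c_{\mathbb R}=1$ and $c_{\mathbb C}=2/\sqrt3$.

**Theorem A.** *The operator $T=w\hat f$ is bounded if and only if $\Lambda_{\{0\}}<\infty$. In that case:*

1. $\Lambda_{\{0\}}\le\|T\|\le c_{\mathbb K}\Lambda_{\{0\}}$.
2. $\Lambda_\infty\le\chi(T)=\omega(T)\le c_{\mathbb K}\Lambda_\infty$. *In particular, $wC_f$ is compact if and only if $\Lambda_\infty=0$.*
3. $\beta(T)\le\chi(T)\le3\beta(T)$. *If closed balls of $N$ are compact ($N$ is proper), then $\chi(T)=\beta(T)$.*
4. *If $M=N$ and $\mathbb K=\mathbb C$, the essential spectral radius of $wC_f$ is $\lim_n\Lambda_\infty(w_n,f^n)^{1/n}$, where $w_n=\prod_{j=0}^{n-1}w\circ f^j$.*

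*The constants $3$ and $2/\sqrt3$ are optimal, the former even for $w\equiv1$.*

The comparisons between $\chi,\omega,\beta$ hold much more generally. For a closed p1u set $Z\subset N$, let $\mathcal D(Z,k)$ be the set of finitely supported elements with at most $k$ support points outside $Z$. Call a bounded set $A\subset\mathcal F(N)$ **thin** if for each $\varepsilon>0$ there are $Z,k$ with
$$A\subset\mathcal D(Z,k)+\varepsilon B_{\mathcal F(N)}.$$

**Theorem B.** *Let $A\subset\mathcal F(N)$ be thin.*

- *(a) $\chi(A)\le3\beta(A)$.*
- *(b) $\chi(A)=\omega(A)$.*
- *(c) If $N$ is proper, then $\chi(A)=\beta(A)$.*
- *(d) If $\mathbb K=\mathbb R$, every sequence $(\gamma_n)$ in $A$ satisfies*
$$\limsup_n\|\gamma_n\|\le3\sup_{g\in B_{\mathrm{Lip}_0(N)}}\limsup_n|\langle g,\gamma_n\rangle|.$$

Call $T:\mathcal F(M)\to\mathcal F(N)$ thin if $T\mathcal M$ is thin. A union of two closed p1u sets is p1u, so thin operators form a norm-closed linear space. This space contains:

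- every operator for which the supports of the $T\delta(x)$ have uniformly bounded size;
- every norm-convergent series $\sum_jw_j\hat f_j$;
- every operator, if $N$ is p1u.

**Corollary C.** *If $T$ is thin, then $\chi(T)=\omega(T)\le3\beta(T)$, and $\chi(T)=\beta(T)$ when $N$ is proper. Both $T$ and $T^*$ are at distance at least $\chi(T)/3$ from every weakly compact, strictly singular or strictly cosingular operator.*

For $T=w\hat f$, the case in which these quantities vanish recovers the equivalences of [1] and [11].

A Banach space is *$c$-Schur* if every bounded sequence satisfies $\operatorname{osc}(x_n)\le c\sup_{\|x^*\|\le1}\operatorname{osc}(x^*x_n)$, where $\operatorname{osc}(x_n)=\lim_n\operatorname{diam}\{x_j:j\ge n\}$.

**Corollary D.** *The real free space over every complete p1u metric space is $3$-Schur.*

This answers the question of Cúth and Kalenda. The constant is optimal by [9, Example 8.5], and also by Section 7.

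### Results used

Besides textbook facts, we use the following.

- **(F1)** If $K$ is compact and p1u, every real $1$-Lipschitz function on $K$ is a uniform limit of $1$-Lipschitz locally flat functions. Here $\phi$ is locally flat if $|\phi(p)-\phi(q)|/d(p,q)\to0$ uniformly as $d(p,q)\to0$. This is the duality $\mathrm{lip}_0(K)^*=\mathcal F(K)$ of [3, Theorem B], combined with Goldstine's theorem.
- **(F2)** If $W\subset\mathcal F(N)$ is weakly compact and $\varepsilon>0$, there is a compact $K_W\subset N$ with $W\subset\overline{\operatorname{span}}\,\delta(K_W)+\varepsilon B_{\mathcal F(N)}$ [4]. The complex case follows by taking real and imaginary parts, which are contractions [1, Section 2].
- **(F3)** Rosenthal's lemma [7, I.4.1]. If $a_{nm}\ge0$, $\sup_n\sum_ma_{nm}<\infty$ and $\varepsilon>0$, there is an infinite $J$ with $\sum_{m\in J\setminus\{n\}}a_{nm}<\varepsilon$ for all $n\in J$.
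- **(F4)** The essential spectral radius of an operator on a complex Banach space, and of its adjoint, is $\lim_n\chi(T^n)^{1/n}$ [10, 12].

The proof of Theorem B splits supports into a part near a compact set and a part that escapes every compact set. This is in the spirit of the compact reduction in [4]. Disjointly supported functions are used to produce copies of $\ell_1$ in [11], and norming functions are glued with constant $3$ in [5].

## 2. Preliminaries

Write $[C]_t=\{z\in N:d(z,C)\le t\}$ and $\Delta g=(g(z)-g(z'))/d(z,z')$. Inequalities involving $\Delta$ are meant for each pair $z\ne z'$.

The quantities $\chi,\omega,\beta$ are $1$-Lipschitz for the Hausdorff distance. They are unchanged by taking closed absolutely convex hulls; for $\omega$ this uses Krein's theorem. So for operators on $\mathcal F(M)$ they may be computed on $T\mathcal M$.

By Hahn–Banach,
$$q_E(\gamma):=\operatorname{dist}(\gamma,\operatorname{span}\delta(E))=\max\{|\langle g,\gamma\rangle|:g\in B_{\mathrm{Lip}_0(N)},\ g|_E=0\}.$$
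Finitely supported elements are dense, and bounded finite-dimensional sets are totally bounded. Hence
$$\chi(A)=\inf_E\sup_{\gamma\in A}q_E(\gamma).\tag{2}$$

A sequence $(h_n)\subset\mathrm{Lip}_0(N)$ with $\sum_n|\Delta h_n|\le L$ is an $L$-Lipschitz map into $\ell_1$. Its linearization $R\gamma=(\langle h_n,\gamma\rangle)_n$ has norm at most $L$. The coordinates of each vector of $\ell_1$ tend to zero, so
$$\limsup_n\ \sup_{\gamma\in A}|\langle h_n,\gamma\rangle|\le\chi(RA)\le L\beta(A).\tag{3}$$

**Lemma 2.1.** *Formula (1) holds.*

*Proof.* If $UTV=I$, then $B_{\ell_1}\subset\|V\|\,UTB_X$. Thus $1\le\|U\|\|V\|\beta(T)$.

Conversely, let $\|R\|\le1$ and $\chi(RTB_X)>c>2\varepsilon>0$. Choose $x_n\in B_X$ such that the part of $y_n=RTx_n$ beyond coordinate $n$ has norm greater than $c$. Pass to a subsequence converging coordinatewise to some $y\in\ell_1$. A gliding hump gives a further subsequence and disjointly supported $b_n$ with $\|b_n\|\ge c-\varepsilon$ and $\|y_n-y-b_n\|\le\varepsilon$.

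Put $Ve_n=(x_{2n}-x_{2n-1})/2$, so that $\|V\|\le1$. There is $Q:\ell_1\to\ell_1$ of norm at most $(c-\varepsilon)^{-1}$ sending $(b_{2n}-b_{2n-1})/2$ to $e_n$. Then $\|QRTV-I\|\le\varepsilon/(c-\varepsilon)<1$. The operator $U=(QRTV)^{-1}QR$ satisfies $UTV=I$ and $\|U\|\le(c-2\varepsilon)^{-1}$. ∎

Complex Lipschitz functions cannot always be extended with the same constant, so we use explicit cut-offs. Let $\Pi_t$ be the nearest-point projection of $\mathbb K$ onto $\{|a|\le t\}$, and put $\Theta(a,t)=a-\Pi_ta$. Both $\Pi_t$ and $I-\Pi_t$ are $1$-Lipschitz, as for any projection onto a closed convex set in a Hilbert space. Therefore
$$\Theta(a,0)=a,\qquad|\Theta(a,t)|=(|a|-t)_+,\qquad|\Theta(a,t)-\Theta(a',t')|\le|a-a'|+|t-t'|.$$

**Lemma 2.2.** *Let $u_n:N\to\mathbb R$ and $h_n:N\to\mathbb K$ be $L$-Lipschitz. Suppose $|h_n|\le(u_n)_+$, and $u_n+u_m\le0$ for $n\ne m$. Then $\sum_n|\Delta h_n|\le L$.*

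*Proof.* At each point at most one $h_n$ is non-zero. If $h_n(z)\ne0\ne h_m(z')$ with $n\ne m$, then
$$|h_n(z)|+|h_m(z')|\le u_n(z)+u_m(z')\le u_n(z)-u_n(z')\le Ld(z,z').$$
Otherwise the sum has at most one non-zero term. ∎

Given a compact $K\subset N$, call a Banach-space-valued map $v$ on $N$ **$t$-small** if $\|v(z)\|\le t$ for all $z$ and $v=0$ outside $[K]_t$.

**Lemma 2.3.** *Let $s>0$ and $0<\varepsilon<1$. Suppose $h$ is $L$-Lipschitz, $v$ is $(\varepsilon s/2)$-small, and $h+v$ is $L$-Lipschitz on $[K]_s$. Then $h+v$ is $(L+\varepsilon)$-Lipschitz on $N$.*

*Proof.* Only pairs with one point in $[K]_{s/2}$ and the other outside $[K]_s$ need checking. Such points are at least $s/2$ apart, so $\|\Delta v\|\le\varepsilon$. ∎

## 3. Splitting the supports

**Proposition 3.1.** *Let $(\gamma_i)_{i\in I}$ be a bounded family in $\mathcal D(Z,k)$, let $\mathcal U$ be an ultrafilter on $I$, and let $0<\varepsilon<1$. There are a compact p1u set $K\ni0$, a finite set $P$ and $r>0$ with the following property. For every finite $F$ and every $\eta>0$, $\mathcal U$-almost every $\gamma_i$ is within $\varepsilon$ of an element with finite support in $[K]_\eta\cup D_F$, where*
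$$D_F=\{y\in N:\ d(y,F)\ge r,\ \ d(y,P)\le(1+\varepsilon)d(y,F)\}.$$

*Proof.* Write $\gamma_i$ as a finite sum $\sum_ja_{ij}m_{x_{ij}y_{ij}}$, with endpoints in $\operatorname{supp}\gamma_i\cup\{0\}$ and $\sum_j|a_{ij}|\le2\|\gamma_i\|$. For real elements this is possible with constant $1$, because the free space of a subset embeds isometrically. In the complex case, treat real and imaginary parts separately.

Let $\nu_i$ be the measure on $N$ obtained by placing mass $|a_{ij}|$ at both $x_{ij}$ and $y_{ij}$, for each $j$. Then $\nu(B)=\lim_{\mathcal U}\nu_i(B)$ is a finite, finitely additive measure on all subsets of $N$. Deleting the molecules with an endpoint outside a set $G$ changes $\gamma_i$ by at most $\nu_i(N\setminus G)$. It therefore suffices to arrange that
$$\nu\big(N\setminus([K]_\eta\cup D_F)\big)<\varepsilon.\tag{4}$$

Put $\kappa=\varepsilon/6$, $\alpha(t)=\sup_F\nu([F]_t)$ and $\alpha_0=\inf_{t>0}\alpha(t)$.

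*Construction of $K$.* Choose $t_j\downarrow0$ and finite sets $F_j$ such that $B_j=[F_j]_{t_j}$ satisfies
$$\alpha_0-2^{-j}\kappa<\nu(B_j)\le\alpha(t_j)<\alpha_0+2^{-j}\kappa\qquad(j\ge1).$$
For $j<m$ we have $\nu(B_j\cup B_m)\le\alpha(t_j)$, so $\nu(B_m\setminus B_j)<2^{1-j}\kappa$. It follows that
$$\nu(B_1\cap\dots\cap B_m)>\alpha_0-3\kappa.$$

List the support points of $\gamma_i$ outside $Z$ as $z_{i1},\dots,z_{ik}$, padding with $0$. Let $Z'$ consist of $Z$, the point $0$, and those limits $\lim_{\mathcal U}z_{il}$ that exist. This set is closed and p1u.

Suppose $\lim_{\mathcal U}z_{il}$ does not exist. Then there is $t>0$ such that, for each finite $F$, almost every $z_{il}$ lies outside $[F]_t$. Indeed, otherwise for every $t$ almost all $z_{il}$ would lie in a single ball of radius $t$, and completeness would give a limit. Consequently $\nu(B_m\setminus[Z']_{t_m})=0$ for all large $m$.

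The sets $C_m=B_1\cap\dots\cap B_m\cap[Z']_{t_m}$ are closed, decreasing and contain $0$. Any sequence with $z_m\in C_m$ is totally bounded, so it has a subsequence converging to a point of $K:=\bigcap_mC_m$. Thus $K$ is a compact subset of $Z'$, and each $[K]_\eta$ contains $C_m$ for large $m$. Hence
$$\nu([K]_\eta)>\alpha_0-3\kappa\qquad(\eta>0).\tag{5}$$

*Construction of $P$ and $r$.* Put $r=t_1/2$. The measure of the closed ball of radius $b$ about $0$ is a bounded non-decreasing function of $b$. So we can fix such a ball $B$ for which every bounded subset of $N\setminus B$ has measure less than $\kappa$. The quantity
$$\Phi(F)=\lim_{\mathcal U}\int_Bd(y,F)\,d\nu_i(y)$$
is finite and decreases as $F$ grows. Choose $P$ with $K\subset[P]_r$ and $\Phi(P)<\inf_F\Phi(F)+\kappa\varepsilon r$.

*Verification of (4).* We may assume $\eta\le r$. Then $[K]_\eta\subset[P]_{2r}$, and (5) gives $\nu([P]_{2r}\setminus[K]_\eta)<4\kappa$. Consider
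$$X_F=\{y:\ d(y,P)>2r,\ \ d(y,P)>(1+\varepsilon)d(y,F)\}.$$
On $X_F$ we have $d(y,P)-d(y,P\cup F)\ge\varepsilon r$. The choice of $P$ gives $\nu(X_F\cap B)<\kappa$. The function $d(\cdot,P)-d(\cdot,F)$ is bounded, so $X_F$ is a bounded set and $\nu(X_F\setminus B)<\kappa$.

Every point outside $[P]_{2r}\cup X_F$ belongs to $D_F$. The left side of (4) is therefore less than $6\kappa=\varepsilon$. ∎

## 4. Interpolation near the compact set

In this section $K\subset N$ is compact, p1u and contains $0$. Call a Lipschitz function $\phi$ on $N$ **flat** if, for each $p\in K$, we have $\Delta\phi(z,z')\to0$ as $z,z'\to p$ in $N$. We use the following observation twice.

$(*)$ *If $\phi$ is flat and $\kappa>0$, there is $t>0$ such that every $t$-small $u$ satisfies $\min(|\Delta\phi|,|\Delta u|)\le\kappa$.*

Indeed, if $|\Delta u(z,z')|>\kappa$, then one of the two points lies in $[K]_t$ and $d(z,z')<2t/\kappa$. For small $t$, flatness and compactness of $K$ give $|\Delta\phi(z,z')|\le\kappa$ for all such pairs.

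The first step of the next proof is a simple case of the extension method of [6]. The third is an averaging device familiar from the duality theory of little Lipschitz spaces.

**Lemma 4.1.** *Let $g:N\to\mathbb K$ be $1$-Lipschitz, let $S\subset N$ be finite, and let $\varepsilon>0$. Some flat $(1+\varepsilon)$-Lipschitz function agrees with $g$ on $S$.*

*Proof.* Enlarging $K$, we may assume $S\subset K$.

*Step 1: every locally flat $1$-Lipschitz $\phi:K\to\mathbb R$ has a flat $3$-Lipschitz extension.* Let $\sigma(t)\le1$ be the supremum of $|\Delta\phi|$ over pairs in $K$ at distance at most $t$. Put
$$\psi(t)=\int_0^t\big(2\sigma(2u)+\min(u,1)\big)\,du,\qquad\tilde\phi(z)=\min_{p\in K}\big(\phi(p)+\psi(d(z,p))\big).$$
Both functions are $3$-Lipschitz. The Lipschitz constant of $\psi$ on $[0,t]$ tends to $0$ with $t$, and $\psi(t)>t\sigma(t)$ for $t>0$. So for $z\in K$ the unique minimizer is $p=z$, and $\tilde\phi$ extends $\phi$.

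Let $p_z$ be a minimizer for $z$. By compactness and uniqueness, $p_z\to p$ as $z\to p\in K$. Hence, as $z,z'\to p$,
$$\tilde\phi(z')-\tilde\phi(z)\le\psi(d(z',p_z))-\psi(d(z,p_z))=o(d(z,z')).$$
By symmetry, $\tilde\phi$ is flat.

*Step 2: for each $t>0$ there is a $t$-small $u$ such that $g+u$ is flat and $20$-Lipschitz.* Let $\eta=t/13$. Apply (F1) and Step 1 to the real and imaginary parts of $g$. This gives a flat $5$-Lipschitz $\phi$ with $|\phi-g|\le\eta$ on $K$, and hence $|\phi-g|\le13\eta$ on $[K]_{2\eta}$. Put
$$u=(\phi-g)\min\big(1,(2-d(\cdot,K)/\eta)_+\big).$$
Then $u$ is $t$-small and $19$-Lipschitz, and $g+u=\phi$ on $[K]_\eta$.

*Step 3: averaging.* Fix $\kappa>0$ and $m\in\mathbb N$. By Step 2 and $(*)$, choose successively $\kappa$-small functions $u_1,\dots,u_m$ as in Step 2 with
$$\min(|\Delta(g+u_i)|,|\Delta u_j|)\le\kappa\qquad(i<j).$$
For a given pair of points, let $j$ be the largest index with $|\Delta u_j|>\kappa$, if there is one. Every other index $i$ satisfies $|\Delta(g+u_i)|\le1+\kappa$. So $\frac1m\sum_i(g+u_i)$ is flat, $(1+\kappa+20/m)$-Lipschitz, and uniformly within $\kappa$ of $g$.

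*Step 4: correction on $S$.* Step 3 applies to a multiple of any Lipschitz function. Thus the restriction map from flat functions to $\mathbb K^S$ has dense range. It is therefore onto and has a linear right inverse. This inverse corrects the error on $S$ by a flat function with Lipschitz constant $O(\kappa)$. Take $\kappa$ small and $m$ large. ∎

**Proposition 4.2.** *Let $g_n\in B_{\mathrm{Lip}_0(N)}$ and $0<\eta_n\to0$. Let $S_n\subset[K]_{\eta_n}$ be finite sets with $|g_n|\le\eta_n$ on $S_n$. Given $\varepsilon,t>0$, there are an infinite $J\subset\mathbb N$ and $v_n\in\mathrm{Lip}_0(N)$, $n\in J$, such that:*

- *$v_n=g_n$ on $S_n$;*
- *the map $(v_n)_{n\in J}:N\to\ell_1(J)$ is $t$-small and $(1+\varepsilon)$-Lipschitz.*

*Proof.* Let $\kappa=\varepsilon/3$. By Lemma 4.1, take flat $(1+\kappa)$-Lipschitz functions $\phi_n$ equal to $g_n$ on $S_n\cup\{0\}$. Put
$$v_n=\Theta\big(\Pi_{\eta_n}\phi_n,\ \kappa(d(\cdot,K)-\eta_n)_+\big).$$
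This function is $(1+2\kappa)$-Lipschitz and $(1+1/\kappa)\eta_n$-small. It equals $\Pi_{\eta_n}\phi_n$ on $[K]_{\eta_n}$. So it is flat and agrees with $g_n$ on $S_n\cup\{0\}$.

By $(*)$, choose $n_1<n_2<\cdots$ such that $v_{n_j}$ is $2^{-j}t$-small and
$$\min(|\Delta v_{n_i}|,|\Delta v_{n_j}|)\le2^{-j}\kappa\qquad(i<j).$$
For each pair of points, at most one $j$ has $|\Delta v_{n_j}|>2^{-j}\kappa$. Hence $\sum_j|\Delta v_{n_j}|\le1+3\kappa$. ∎

## 5. Proof of Theorem B and its corollaries

All four assertions are stable under uniform approximation, and their constants do not depend on $Z$ or $k$. So we may assume $A\subset\mathcal D(Z,k)$. Fix $0<\varepsilon<1$.

### A common construction for (a)–(c)

If $\chi(A)=0$ there is nothing to prove, so let $0<c<\chi(A)$. By (2), the sets $\{\gamma\in A:q_E(\gamma)>c\}$ form a filter base. Let $\mathcal U$ be an ultrafilter on $A$ containing them, and take $K,P,r$ from Proposition 3.1. Put
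$$s=\varepsilon r/4,\qquad\eta_n=2^{-n}s.$$
Let $K_n\supset K$ be compact sets, to be specified in each case. Recursively choose:

- **(i)** a finite set $E_n\supset P\cup S_1''\cup\dots\cup S_{n-1}''$ with $K_n\subset[E_n]_{\eta_n}$;
- **(ii)** $\gamma_n\in A$ and $\gamma_n'$ with $\|\gamma_n-\gamma_n'\|\le\varepsilon$, where $\gamma_n'$ is supported in $S_n'\cup S_n''$ for finite sets $S_n'\subset[K]_{\eta_n}$ and $S_n''\subset D_{E_n}$;
- **(iii)** $g_n\in B_{\mathrm{Lip}_0(N)}$ vanishing on $E_n$, with $\langle g_n,\gamma_n\rangle>c$.

Once $E_n$ is fixed, (ii) and (iii) can be met for $\mathcal U$-almost every $\gamma_n$. Since $d(\cdot,E_n)\ge r$ on $S_n''$, we have
$$d(z,E_n)\le\varepsilon r/2\quad\text{and}\quad d(z,S_n'')\ge r/2\qquad\text{for }z\in[K_n]_s.\tag{6}$$

Also $|g_n|\le2\eta_n$ on $S_n'$. Proposition 4.2 gives an $(\varepsilon s/2)$-small, $(1+\varepsilon)$-Lipschitz map $(v_n)_{n\in J}$ with $v_n=g_n$ on $S_n'$. By (6), $v_n=0$ on $S_n''$.

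In each case we construct $(3+\varepsilon)$-Lipschitz functions $h_n$ such that
$$h_n=g_n\text{ on }S_n'',\qquad h_n=0\text{ on }[K]_s.\tag{7}$$
If $S_n''$ is empty, we take $h_n=0$ and omit $n$ from the verifications concerning $h_n$. Given (7), the function $h_n+v_n-g_n$ is $7$-Lipschitz and annihilates $\gamma_n'$. Therefore
$$|\langle h_n+v_n,\gamma_n\rangle|\ge c-7\varepsilon\qquad(n\in J).\tag{8}$$

### Proof of (a)

Take $K_n=K$ and
$$h_n=\Theta\big(g_n,(2+\varepsilon)d(\cdot,S_n'')\big),\qquad u_n=d(\cdot,E_n)-(2+\varepsilon)d(\cdot,S_n'').$$
Both functions are $(3+\varepsilon)$-Lipschitz, and $|h_n|\le(u_n)_+$. By (6), property (7) holds.

Let $n<m$ and $z\in N$. Put $a=d(z,S_n'')$ and $b=d(z,S_m'')=d(z,y)$, where $y\in S_m''$. Since $S_n''\subset E_m$, we have $d(z,E_m)\le a$. Since $P\subset E_n$ and $y\in D_{E_m}$,
$$d(z,E_n)\le b+d(y,P)\le b+(1+\varepsilon)d(y,E_m)\le b+(1+\varepsilon)(a+b).$$
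Adding these bounds gives $d(z,E_n)+d(z,E_m)\le(2+\varepsilon)(a+b)$. This says that $u_n+u_m\le0$.

By Lemma 2.2, $(h_n)_{n\in J}$ is a $(3+\varepsilon)$-Lipschitz map into $\ell_1(J)$. By Lemma 2.3, $(h_n+v_n)_{n\in J}$ is $(3+2\varepsilon)$-Lipschitz. Now (3) and (8) give
$$c-7\varepsilon\le(3+2\varepsilon)\beta(A).$$
Let $\varepsilon\to0$ and $c\to\chi(A)$.

### Proof of (b)

Suppose $A\subset W+bB_{\mathcal F(N)}$ with $W$ weakly compact. Take $K_W$ from (F2), let $K_n=K\cup K_W$, and put
$$h_n=\Theta\big(g_n,\ \varepsilon(r-d(\cdot,E_n))_+\big).$$
This function is $(1+\varepsilon)$-Lipschitz and equals $g_n$ on $S_n''$. On $[K_n]_s$, (6) gives $|g_n|\le\varepsilon r/2\le\varepsilon(r-d(\cdot,E_n))$, so $h_n$ vanishes there. Thus (7) holds, and $|\langle h_n,\cdot\rangle|\le2\varepsilon$ on $W$.

Since $\beta(W)=0$, (3) shows that $\langle v_n,\cdot\rangle\to0$ uniformly on $W$. By Lemma 2.3, each $h_n+v_n$ is $(1+2\varepsilon)$-Lipschitz. Hence (8) yields
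$$c-7\varepsilon\le2\varepsilon+(1+2\varepsilon)b.$$
Letting $\varepsilon\to0$ and $c\to\chi(A)$ gives $\chi(A)\le b$. So $\chi(A)\le\omega(A)$.

### Proof of (c)

Put $\rho=d(\cdot,0)$ and $K_n=K\cup\{\rho\le n\}$. Let $R_n$ and $R_n'$ be the minimum and maximum of $\rho$ on $S_n''$. By (6), $R_n>n$. Define
$$h_n=\Theta\big(\Pi_{R_n'}g_n,\ \varepsilon\operatorname{dist}(\rho,[R_n,R_n'])\big).$$
This function is $(1+\varepsilon)$-Lipschitz. Since $|g_n|\le\rho$, it equals $g_n$ on $S_n''$ and satisfies $|h_n|\le(u_n)_+$, where
$$u_n=(1+\varepsilon)\min(\rho-a_n,\,b_n-\rho),\qquad a_n=\frac{\varepsilon R_n}{1+\varepsilon},\qquad b_n=\frac{(1+\varepsilon)R_n'}{\varepsilon}.$$
Since $R_n>n$, we can shrink $J$ so that $a_n\ge\sup_{[K]_s}\rho$ and $b_n\le a_m$ for $n<m$ in $J$. Then (7) holds and $u_n+u_m\le0$. As in (a), we obtain $c-7\varepsilon\le(1+2\varepsilon)\beta(A)$, which proves (c).

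### Proof of (d)

Let $0<c<\limsup\|\gamma_n\|$. After passing to a subsequence, choose $g_n\in B_{\mathrm{Lip}_0(N)}$ with $\langle g_n,\gamma_n\rangle>c$. Let $\mathcal U$ be a free ultrafilter on $\mathbb N$, and let $g=\lim_{\mathcal U}g_n$ pointwise.

Take $K,P,r$ from Proposition 3.1, define $s,\eta_n$ as above, and let $K_n=K$. Recursively pass to a subsequence satisfying (i), (ii) and, in place of (iii),
$$|g_n-g|\le\eta_n\quad\text{on }E_n.$$
Then (6) holds, and $|g_n-g|\le\eta_n+2d(\cdot,E_n)$ on $N$.

The sets $[K]_s,S_1'',S_2'',\dots$ are pairwise disjoint. Define $G=g$ on $[K]_s$ and $G=g_n$ on $S_n''$. This function is $1$-Lipschitz on each piece. To compare different pieces, let $z\in S_n''$ and write $D=d(z,z')$.

If $z'\in[K]_s$, then (6) gives
$$|G(z)-G(z')|\le D+\eta_n+2d(z',E_n)\le(3+\varepsilon)D.$$
If $z'\in S_m''$ with $m>n$, then $D\ge d(z',E_m)\ge r$ and $d(z',P)\le(1+\varepsilon)D$. Since $|g_n-g_m|\le2s$ on $P$,
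$$|G(z)-G(z')|\le D+|g_n(z')-g_m(z')|\le D+2s+2d(z',P)\le(3+3\varepsilon)D.$$
By McShane's theorem, extend $G$ to a $(3+3\varepsilon)$-Lipschitz function on $N$.

We have $|g_n-g|\le5\eta_n$ on $S_n'$. Apply Proposition 4.2 to $(g_n-g)/2$ and double the result. This gives an $(\varepsilon s/2)$-small, $(2+2\varepsilon)$-Lipschitz map $(v_n)_{n\in J}$ with $v_n=g_n-g$ on $S_n'$. Thus $G+v_n=g_n$ on $S_n'\cup S_n''$.

The sums $\sum_m|\langle v_m,\gamma_n'\rangle|$ are uniformly bounded. By (F3), shrink $J$ so that
$$\sum_{m\in J\setminus\{n\}}|\langle v_m,\gamma_n'\rangle|<\varepsilon\qquad(n\in J).$$
Put $H=G+\sum_{m\in J}v_m$. On $[K]_s$ we have $G=g$, so $H$ is $(3+2\varepsilon)$-Lipschitz there. By Lemma 2.3, $H$ is $(3+4\varepsilon)$-Lipschitz on $N$, and $H(0)=0$. For $n\in J$,
$$\langle H,\gamma_n\rangle\ge\langle H,\gamma_n'\rangle-7\varepsilon\ge\langle g_n,\gamma_n'\rangle-8\varepsilon\ge c-9\varepsilon.$$
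The supremum in (d) is therefore at least $(c-9\varepsilon)/(3+4\varepsilon)$. Letting $\varepsilon\to0$ and $c\to\limsup\|\gamma_n\|$ completes the proof of Theorem B. ∎

**Proof of Corollary C.** Apply Theorem B to $T\mathcal M$. For the last assertion, suppose $\|T-S\|<\beta(T)$. By (1), choose $U,V$ with $UTV=I$ and $\|U\|\|V\|\|T-S\|<1$. Then $USV$ is invertible, so $I_{\ell_1}$ factors through $S$. Hence $S$ belongs to none of the three operator ideals. For $T^*$, argue in the same way with $V^*T^*U^*=I_{\ell_\infty}$. ∎

**Proof of Corollary D.** Taking $Z=N$ shows that every bounded set is thin. Given a bounded sequence $(x_n)$, choose $i_n,j_n\to\infty$ with $\|x_{i_n}-x_{j_n}\|\to\operatorname{osc}(x_n)$. Apply Theorem B(d) to these differences. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** *Let $\gamma=a_1\delta(p_1)+a_2\delta(p_2)$. Put $a_0=-a_1-a_2$, $t_0=t_E(p_1,p_2)$, and $t_i=d(p_i,E)-t_0$ for $i=1,2$. Then*
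$$\sum_{i=0}^2|a_i|t_i\le q_E(\gamma)\le c_{\mathbb K}\sum_{i=0}^2|a_i|t_i.$$

*Proof.* Put $p_0=0$ and consider the pseudometric
$$d_E(z,z')=\min\big(d(z,z'),\ d(z,E)+d(z',E)\big).$$
We have $t_i\ge0$, and $d_E(p_i,p_j)=t_i+t_j$ for $i\ne j$.

*Lower bound.* The functions $u_i=t_i-d_E(\cdot,p_i)$ are $1$-Lipschitz and constant on $E$. They satisfy $u_i+u_j\le0$ for $i\ne j$. Choose unimodular $\theta_i$ with $\theta_ia_i=|a_i|$. By Lemma 2.2, $g=\sum_i\theta_i(u_i)_+$ is $1$-Lipschitz. The function $g-g(0)$ vanishes on $E$, and
$$\langle g-g(0),\gamma\rangle=\sum_ia_ig(p_i)=\sum_i|a_i|t_i.$$

*Upper bound.* Let $g$ be $1$-Lipschitz and vanish on $E$. The scalars $\zeta_i=g(p_i)$ satisfy $|\zeta_i-\zeta_j|\le t_i+t_j$. For every scalar $\zeta$ we have $\langle g,\gamma\rangle=\sum_ia_i(\zeta_i-\zeta)$. So it suffices to find $\zeta$ with $|\zeta_i-\zeta|\le c_{\mathbb K}t_i$ for all $i$.

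In $\mathbb R$, pairwise intersecting intervals have a common point. In $\mathbb C$ we use the classical argument for Jung's theorem. If some $t_i=0$, take $\zeta=\zeta_i$. Otherwise let $\zeta$ minimize $\max_i|\zeta_i-\zeta|/t_i$, and call the minimum $\lambda$. We may assume $\lambda>0$.

The point $\zeta$ lies in the convex hull of those $\zeta_i$ that attain the maximum, since otherwise moving towards that hull would lower it. So two of them subtend an angle of at least $2\pi/3$ at $\zeta$. For these two,
$$(t_i+t_j)^2\ge\lambda^2(t_i^2+t_j^2+t_it_j)\ge\tfrac34\lambda^2(t_i+t_j)^2.$$
Thus $\lambda\le2/\sqrt3$. ∎

Apply the lemma to $Tm_{xy}$, with $p_1=fx$, $p_2=fy$, $a_1=w(x)/d(x,y)$ and $a_2=-w(y)/d(x,y)$. This gives
$$\Lambda_E\le\sup_{x\ne y}q_E(Tm_{xy})\le c_{\mathbb K}\Lambda_E.$$
The case $E=\{0\}$ is the boundedness criterion and part 1. Taking the infimum over $E$ and using (2) gives the inequalities in part 2. Since $T\mathcal M\subset\mathcal D(\{0\},2)$, Corollary C gives $\chi(T)=\omega(T)$ and part 3. Finally, $T^n=w_n\widehat{f^n}$, so part 4 follows from part 2 and (F4). Optimality is proved in the next section. ∎

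## 7. Optimality

### The constant 3

We use a graph-type metric, in the spirit of Kalenda's examples [9]. Let $N=\{0\}\cup\{x_n,y_n:n\ge1\}$. Put
$$d(x_n,y_m)=\begin{cases}1,&n<m,\\3,&n\ge m,\end{cases}$$
and let all other non-zero distances be $2$. The triangle inequality could fail only for side lengths $1,1,3$. No such triangle exists, because every side of odd length joins an $x$ to a $y$.

Let $M$ be the same set, with $d_M(x_n,y_n)=1$ and all other non-zero distances equal to $3$. Let $T=\hat f$, where $f:M\to N$ is the identity. With $\gamma_n=\delta(x_n)-\delta(y_n)\in\mathcal F(N)$, we have
$$\{\gamma_n:n\ge1\}\subset T\mathcal M\subset\{\pm\gamma_n:n\ge1\}\cup B_{\mathcal F(N)}.$$
For fixed $E$ and large $n$, $d(x_n,E)\ge2$ and $d(y_n,E)\ge1$. Lemma 6.1 gives $q_E(\gamma_n)\ge3=\|\gamma_n\|$. Hence $\chi(T)=3$.

Now let $R:\mathcal F(N)\to\ell_1$ have norm at most $1$. From any subsequence, extract a further one along which $R\delta(x_n)\to\xi$ and $R\delta(y_n)\to\zeta$ coordinatewise, and the limits
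$$a=\lim\|R\delta(x_n)-\xi\|,\qquad b=\lim\|R\delta(y_n)-\zeta\|$$
exist. In $\ell_1$ we have $\|u+z_n\|-\|z_n\|\to\|u\|$ whenever $z_n\to0$ coordinatewise. Let $m\to\infty$ and then $n\to\infty$ in the inequality $\|R\delta(x_n)-R\delta(y_m)\|\le1$, valid for $n<m$. We get
$$\|\xi-\zeta\|+a+b\le1.$$
Therefore $\limsup\|R\gamma_n\|\le1$, and so $\beta(T)\le1$. Thus $\chi(T)=3\beta(T)$ over either field.

The same iterated limit gives $\limsup|\langle g,\gamma_n\rangle|\le1$ for every $1$-Lipschitz $g$. So Theorem B(d) is optimal. The sequence $((-1)^n\gamma_n)$, interlaced with its negative, has oscillation $6$ and weak oscillation at most $2$. So Corollary D is optimal too.

### The constant $2/\sqrt3$

Let $M=N=\{0,x,y\}$ be equilateral with side $1$, and let $f$ be the identity. Put $w(0)=0$, $w(x)=1$ and $w(y)=e^{i\pi/3}$. Then $\Lambda_{\{0\}}=3/2$. The function $g=w$ is $1$-Lipschitz, so
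$$\|wC_f\|\ge|1-e^{2\pi i/3}|=\sqrt3=\tfrac2{\sqrt3}\Lambda_{\{0\}}.$$

For part 2, join infinitely many copies of this example at $0$, with distance $2$ between non-zero points of different copies. Still $\Lambda_\infty\le\Lambda_{\{0\}}=3/2$. Each finite $E$ meets some copy only at $0$. Using $g$ on that copy, extended by zero, gives $\chi(T)\ge\sqrt3$.

### The norm estimate of Abbar, Coine and Petitjean

The estimate in [1] uses the quantity $\mu=\max(A,B)$. It is the supremum over $x\ne y$ of the two expressions
$$\frac{|w(x)d(fx,0)-w(y)d(fy,0)|}{d(x,y)},\qquad\frac{|w(x)d(fx,0)-w(y)(d(fx,0)-d(fx,fy))|}{d(x,y)}.$$
The three-point example has $\mu=1$. So the complex upper bound $\sqrt2\,\mu$ stated in the April 2023 version of [1] needs correction. The optimal estimate is
$$\mu\le\|wC_f\|\le\sqrt3\,\mu.$$
By Theorem A, it suffices to prove $\mu\le\Lambda_{\{0\}}\le\frac32\mu$.

Fix $x\ne y$ and put $b_i=a_it_i$, in the notation of Section 6 with $E=\{0\}$. Consider the six sums $v=\pm b_0\pm b_1\pm b_2$ whose signs are not all equal. Their moduli are exactly the displayed expressions for $(x,y)$ and $(y,x)$. This gives $\mu\le\Lambda_{\{0\}}$.

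Since $\sum_ia_i=0$, for each $\varphi$ the number $\sum_i|\operatorname{Re}(e^{\mathrm i\varphi}b_i)|$ equals $\operatorname{Re}(e^{\mathrm i\varphi}v)$ for one of these six sums. It is therefore at most
$$\mu\Big(\tfrac{\sqrt3}2+\sum_v\big(\cos(\varphi+\arg v)-\tfrac{\sqrt3}2\big)_+\Big).$$
Integrating over $[0,2\pi]$ gives $4\sum_i|b_i|\le6\mu$, as required.

## References

1. A. Abbar, C. Coine, C. Petitjean, *A pre-adjoint approach on weighted composition operators between spaces of Lipschitz functions*, arXiv:2304.12173. Numbering refers to the April 2023 version.
2. A. Abbar, C. Coine, C. Petitjean, *Compact and weakly compact Lipschitz operators*, arXiv:2110.03231.
3. R. J. Aliaga, C. Gartland, C. Petitjean, A. Procházka, *Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions*, Trans. Amer. Math. Soc. 375 (2022); arXiv:2103.09370.
4. R. J. Aliaga, C. Noûs, C. Petitjean, A. Procházka, *Compact reduction in Lipschitz-free spaces*, Studia Math. 260 (2021).
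5. M. Cúth, O. F. K. Kalenda, *Lipschitz-free spaces over uniformly discrete metric spaces are 3-Schur*, arXiv:2604.01875.
6. S. Di Marino, N. Gigli, A. Pratelli, *Global Lipschitz extension preserving local constants*, arXiv:2007.10011.
7. J. Diestel, J. J. Uhl, *Vector Measures*, Amer. Math. Soc., 1977.
8. A. Jiménez-Vargas, M. Lacruz, M. Villegas-Vallecillos, *Essential norm of composition operators on Banach spaces of Hölder functions*, Abstr. Appl. Anal. (2011).
9. O. F. K. Kalenda, *Quantitative Schur property and measures of weak non-compactness*, arXiv:2505.12893.
10. A. Lebow, M. Schechter, *Semigroups of operators and measures of noncompactness*, J. Funct. Anal. 7 (1971).
11. M. Lemay, *Equivalences between certain properties of weighted Lipschitz operators*, arXiv:2601.19355.
12. R. D. Nussbaum, *The radius of the essential spectrum*, Duke Math. J. 37 (1970).
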